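\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{framework}[thm]{Framework}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\setlist{topsep=2pt,parsep=0pt,itemsep=2pt}
\newcommand{\F}{\mathcal{F}_p}
\newcommand{\E}{\mathcal{E}_p}
\newcommand{\G}[1]{\Gamma_p\langle #1\rangle}
\newcommand{\Gs}[1]{\Gamma_p^{*}\langle #1\rangle}
\newcommand{\La}[1]{\Lambda_p\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
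\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Exact Bourgain--Brezis--Mironescu formulas\\ for Sobolev functions in fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a doubling metric measure space with a $p$-energy, $1<p<\infty$, satisfying a Poincar\'e inequality and a capacity upper bound. Shimizu proved that the lower and upper limits of the Bourgain--Brezis--Mironescu functionals are comparable to the energy. We prove that these limits are equal on a class of spaces that contains the Vicsek set, the Sierpi\'nski gasket, all generalized Sierpi\'nski carpets, and every self-similar set whose boundary carries no energy. On the standard carpet and on the Vicsek set, the limit is a constant multiple of the usual energy measure. We also construct a self-similar metric space on which the limit does not exist. Without any self-similarity, we extend the two-sided estimate to all extension domains.
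\end{abstract}

\section{Introduction}
Bourgain, Brezis and Mironescu \cite{BBM01} discovered that the Sobolev energy is a limit of fractional energies: if $\Omega\subset\mathbb{R}^n$ is smooth and bounded, $1<p<\infty$ and $u\in W^{1,p}(\Omega)$, then
\begin{equation}\label{e:BBM}
\lim_{\theta\uparrow1}(1-\theta)\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{n+p\theta}}\,dx\,dy=K_{p,n}\int_\Omega|\nabla u|^p\,dx.
\end{equation}
On a metric measure space $(X,d,m)$, with $V(y,r)=m(B(y,r))$, the corresponding double integral is
\[
I_\theta(u;\Omega)=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{d(x,y)^{p\theta}\,V(y,d(x,y))}\,m(dx)\,m(dy).
\]
On doubling spaces with a Poincar\'e inequality for upper gradients, \eqref{e:BBM} survives as a two-sided estimate \cite{DS19,LPZ24}. It is an identity when the tangent spaces are Euclidean or similarly rigid \cite{Gor22,HP21,Ole23}. These identities rest on differentiability $m$-almost everywhere. That tool is missing on fractals, where the critical exponent $\theta_p$ may exceed $1$ and the energy measure $\G{u}$ may be singular with respect to $m$.

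For fractals, following earlier results such as \cite{GY19,GYZ}, Shimizu \cite[Theorem 1.12 and Corollary 1.13]{Shi25} proved that volume doubling, a Poincar\'e inequality and a capacity upper bound imply
\begin{equation}\label{e:Shi}
C^{-1}\G{u}(\Omega)\le\liminf_{\theta\uparrow\theta_p}(\theta_p-\theta)I_\theta(u;\Omega)\le\limsup_{\theta\uparrow\theta_p}(\theta_p-\theta)I_\theta(u;\Omega)\le C\,\G{u}(\Omega),
\end{equation}
together with a version for general mollifiers. There $\Omega$ must satisfy a condition (E): each Sobolev function on $\Omega$ has an extension whose energy measure does not charge $\partial\Omega$. Baudoin, Pinamonti and Yang \cite{BPY26} recently obtained two-scale and weak-type estimates in this setting, again up to constants. Accordingly, constructions of local energies from nonlocal ones pass to subsequences \cite{KuS05,GY19,KS24,BPY26}. To our knowledge, whether the limit in \eqref{e:Shi} exists has been open, in particular on the Sierpi\'nski carpet.

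The purpose of this paper is to replace \eqref{e:Shi} by an identity. We do so for all $p\in(1,\infty)$ under a local self-similarity condition (Theorem \ref{thm:limit}). We verify that condition for self-similar sets with negligible boundary, and show that the identity can fail on other self-similar sets (Theorem \ref{thm:ss}). We also remove the boundary requirement from (E) in the full setting of \cite{Shi25} (Theorem \ref{thm:general}).

The proof of the identity uses no differentiability. At small scales a Sobolev function almost minimizes the energy in most balls, since otherwise local improvements would contradict lower semicontinuity. Almost minimizers are compact in the energy norm. By self-similarity, the energy seen at scale $e^{-t}$ is then an asymptotically almost periodic function of $t$, and the limit in \eqref{e:Shi} is given by its mean value.

\subsection{Framework}
\begin{framework}\label{frame}
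Let $(X,d)$ be a complete, locally compact, separable metric space with at least two points, let $m$ be a Radon measure with full support, and let $1<p<\infty$. Let $\F$ be a linear subspace of $L^p(X,m)$. Each $u\in\F$ has a finite Borel measure $\G{u}$, of total mass $\E(u)$, and the following hold.
\begin{enumerate}[(F1)]
\item $\G{\,\cdot\,}(H)^{1/p}$ is a seminorm for every Borel set $H$.
\item $\F$ is a reflexive Banach space under $(\|u\|_p^p+\E(u))^{1/p}$.
\item If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then $\phi(u)\in\F$ and $\E(\phi(u))\le\E(u)$.
\item $\F\cap C_c(X)$ is dense in $\F$ and uniformly dense in $C_c(X)$.
\item If $u$ is a.e.\ constant on an open set $U$, then $\G{u}(U)=0$.
\end{enumerate}
Let $\Psi$ be an increasing homeomorphism of $(0,\infty)$ with $\Psi(2r)\le C\Psi(r)$. We assume throughout that, for some $C,A\ge1$ and $r_*>0$, every ball $B$ of radius $r$ satisfies
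\begin{gather}
m(2B)\le Cm(B),\tag{VD}\\
\int_B|u-u_B|^p\,dm\le C\Psi(r)\,\G{u}(AB)\quad\text{for }u\in\F,\tag{PI}\\
\inf\{\E(\phi):\phi\in\F,\ \phi=1\text{ on }B,\ \phi=0\text{ off }2B\}\le C\frac{m(B)}{\Psi(r)}\quad\text{if }r\le r_*.\tag{cap}
\end{gather}
\end{framework}

This is the setting of \cite{Shi25}. The ratio $2$ in (cap) is no restriction \cite[Proposition 2.5]{Shi25}, and (F5) is stated in the form used there to localize energy measures. The assumptions hold, with $\Psi(r)=r^\beta$ and for every $p$, on the Vicsek set, the Sierpi\'nski gasket and the standard carpet \cite{BC23,KS24,MS25}. By recent work of Murugan \cite{Mur26} they hold on all generalized Sierpi\'nski carpets.

For an open set $U$, let $\F(U)$ consist of those $u\in L^p(U)$ that agree with an element of $\F$ on each open $G\Subset U$ and satisfy $\G{u}(U)<\infty$. The measure $\G{u}$ on $U$ is well defined by (F1) and (F5). We norm $\F(U)$ as in (F2). We call $U$ an \emph{extension domain} if every element of $\F(U)$ is the restriction of an element of $\F$. The space $X$ itself is one, by Corollary \ref{cor:basic}.

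\subsection{Main results}
For measurable mollifiers $\rho_\eps\colon X\times X\to[0,\infty)$, $\eps>0$, put
\[
j_\eps(x,y)=\frac{\rho_\eps(x,y)}{\Psi(d(x,y))},\qquad \kappa_r(x,y)=\frac{\one_{B(y,r)}(x)}{\Psi(r)V(y,r)}.
\]
\begin{defn}
The family $\{\rho_\eps\}$ is \emph{admissible} if there are $C_\rho\ge1$, $\vartheta\in[0,1)$ and measures $\nu_\eps^\pm$ on $(0,\infty)$ with the following properties.
\begin{enumerate}[(M1)]
\item $j_\eps\le\int\kappa_r\,\nu_\eps^+(dr)$ on $\{0<d\le1\}$, and $\nu^+_\eps((0,\infty))\le C_\rho$.
\item $j_\eps\ge\int\kappa_r\one_{\{d\ge\vartheta r\}}\,\nu^-_\eps(dr)$ on $\{0<d\le1\}$, and $\liminf_{\eps\downarrow0}\nu_\eps^-((0,\delta))\ge C_\rho^{-1}$ for all $\delta>0$.
\item $\lim_{\eps\downarrow0}\esssup_y\int_{X\setminus B(y,\delta)}(j_\eps(x,y)+j_\eps(y,x))\,m(dx)=0$ for all $\delta>0$.
\end{enumerate}
\end{defn}
The mollifiers of \cite[Assumptions 1.9 and 1.10]{Shi25} fall under the case $\vartheta=0$. Here the tail condition is read in both variables, as is needed to discard distant pairs. Taking $\vartheta>0$ allows kernels that vanish near the diagonal.

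For a non-empty open set $\Omega$, put $\delta_\Omega=\dist(\cdot,X\setminus\Omega)$. For a Borel set $H\subset\Omega$, define
\[
J_\eps(u;H)=\int_H\int_{D(y)}|u(x)-u(y)|^p\,j_\eps(x,y)\,m(dx)\,m(dy)
\]
in either of two situations:
\begin{enumerate}[(D1)]
\item $\Omega$ is an extension domain and $D(y)=\Omega$;
\item $\Omega$ is arbitrary and $D(y)=B(y,\delta_\Omega(y)/(20A))$.
\end{enumerate}
In $\mathbb{R}^n$, these two situations were treated in \cite{BMR20} and \cite{DD22}, respectively.

\begin{thm}\label{thm:general}
Let $\{\rho_\eps\}$ be admissible, and assume \textup{(D1)} or \textup{(D2)}. A function $u\in L^p(\Omega)$ belongs to $\F(\Omega)$ if and only if $\liminf_{\eps\downarrow0}J_\eps(u;\Omega)<\infty$. In that case
\[
C^{-1}\G{u}(\Omega)\le\liminf_{\eps\downarrow0}J_\eps(u;\Omega)\le\limsup_{\eps\downarrow0}J_\eps(u;\Omega)\le C\,\G{u}(\Omega),
\]
with $C$ independent of $\Omega$ and $u$.
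\end{thm}

For the remaining results, $X$ is compact, normalized so that $\diam X=1$, and $\Psi(r)=r^\beta$. We put $\theta_p=\beta/p$. A \emph{similarity} is a bijection $\varphi\colon B(z,R)\to B(\varphi(z),\lambda R)$ that multiplies all distances by a constant $\lambda>0$ and the measure $m$ by a constant $\mu>0$. We then call the two balls \emph{similar}, and write $c_\varphi=\mu\lambda^{-\beta}$.

\begin{defn}
Let $X_{r,\eta}$ be the set of points $x$ such that $B(x,r)$ is similar to a ball in $X$ of some radius $R\in[\eta,1]$. Condition (S) requires that
\begin{equation}
\lim_{\eta\downarrow0}\limsup_{r\downarrow0}\G{u}(X\setminus X_{r,\eta})=0\qquad\text{for all }u\in\F,\tag{S}
\end{equation}
where outer measure is used if necessary.
\end{defn}

\begin{rmk}\label{rmk:grid}
Suppose that $X$, with its Hausdorff measure, is generated by homotheties mapping a cube onto some cubes of its $L$-adic grid. Then $X_{r,\eta}=X$ for some $\eta$ and all small $r$. Indeed, there are finitely many patterns of occupied cubes around an occupied cube, so every pattern that occurs does so by some fixed level. The same argument applies to the triangular grid. Hence (S) holds on the Vicsek set, the gasket and all generalized Sierpi\'nski carpets.
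\end{rmk}

We call $\{\rho_\eps\}$ \emph{slowly varying} if
\begin{equation}\label{e:slow}
\rho_\eps(x,y)=\frac{q_\eps(-\log d(x,y))}{V(y,d(x,y))},\qquad q_\eps\ge0,\quad\int_0^\infty q_\eps\,dt=1,\quad\lim_{\eps\downarrow0}\Var(q_\eps)=0,
\end{equation}
where $\Var$ is the total variation on $[0,\infty)$. The choice $q_\eps(t)=\eps e^{-\eps t}$, with $\eps=p(\theta_p-\theta)$, gives $p(\theta_p-\theta)I_\theta$. Normalized indicators of long intervals are further examples.

The following is our main theorem.

\begin{thm}\label{thm:limit}
Assume \textup{(S)}. There are finite Borel measures $\La{u}$, $u\in\F$, with these properties.
\begin{enumerate}[\upshape(a)]
\item They satisfy Framework \ref{frame}, and $C^{-1}\G{u}\le\La{u}\le C\G{u}$.
\item For every slowly varying family, under \textup{(D1)} or \textup{(D2)}, and for every $u\in\F(\Omega)$,
\[
\lim_{\eps\downarrow0}J_\eps(u;\Omega)=\La{u}(\Omega).
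\]
In particular, $\lim_{\theta\uparrow\theta_p}(\theta_p-\theta)I_\theta(u;\Omega)=p^{-1}\La{u}(\Omega)$ on every extension domain.
\item $\La{u}(\varphi(H))=c_\varphi\La{u\circ\varphi}(H)$ for every similarity $\varphi$ and every Borel subset $H$ of its domain.
\end{enumerate}
\end{thm}

By (b), $\Lambda_p$ does not depend on the choice of $\Gamma_p$ within its equivalence class, and no subsequence enters its definition. With Yang's uniqueness theorem \cite{Yan26} we obtain the exact counterpart of \eqref{e:BBM}.

\begin{cor}\label{cor:carpet}
Let $X$ be the standard Sierpi\'nski carpet with the self-similar energy measures of \cite{MS25}, or the Vicsek set with those of \cite{BC23}. For each $p\in(1,\infty)$ there is $K_p\in(0,\infty)$ such that, for every extension domain $\Omega$ and every $u\in\F(\Omega)$,
\[
\lim_{\theta\uparrow\theta_p}(\theta_p-\theta)\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{d(x,y)^{p\theta}V(y,d(x,y))}\,m(dx)\,m(dy)=K_p\,\G{u}(\Omega).
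\]
\end{cor}

Our method also describes the Korevaar--Schoen energies. A continuous function on $[0,\infty)$ is \emph{asymptotically almost periodic} if it is the sum of a Bohr almost periodic function and a function tending to $0$. We say that $m$ has \emph{annular decay} if $\sup_{y,r}V(y,(1+h)r)/V(y,r)\to1$ as $h\downarrow0$.

\begin{thm}\label{thm:KS}
Assume \textup{(S)} and annular decay. For every $u\in\F$, the function
\[
t\longmapsto e^{\beta t}\int_X\fint_{B(y,e^{-t})}|u(x)-u(y)|^p\,m(dx)\,m(dy)
\]
is asymptotically almost periodic.
\end{thm}
This function need not converge. Give $[0,1]$ Lebesgue measure and the metric $d=\ell^{1/2}(1+c\sin\log\ell)$, where $\ell=|x-y|$ and $c>0$ is small. The hypotheses hold with $\beta=2p$, and for smooth $u$ the function is asymptotically periodic and proportional to a negative power of $1+c\sin\log\ell$, where $\ell$ is the Euclidean radius of the ball. For $p=1$, oscillations on nested fractals were found in \cite{AB22}.

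Finally we consider general self-similar sets. We call $X$ \emph{self-similar} if $X=\bigcup_{i=1}^NF_i(X)$, where $F_i\colon X\to X$ multiplies distances by $r_i\in(0,1)$ and $m$ by $r_i^Q$, where $\sum_ir_i^Q=1$, and where $V(x,r)\asymp r^Q$ for $r\le1$. For a word $w$, let $F_w$ be the corresponding composition, $r_w$ its ratio, and $X_w=F_w(X)$. Put
\[
\gamma(x)=\inf_{w\ne\emptyset}r_w^{-1}\dist(F_w(x),X\setminus X_w),\qquad\partial X=\{\gamma=0\}.
\]
If $X\subset\mathbb{R}^n$ satisfies the open set condition with an open set $O$, then $\partial X\subset X\setminus O$.

\begin{thm}\label{thm:ss}
\begin{enumerate}[\upshape(a)]
\item If $X$ is self-similar and $\G{u}(\partial X)=0$ for all $u\in\F$, then \textup{(S)} holds. This is the case whenever $\partial X$ is countable.
\item For every $p\in(1,\infty)$ there are a self-similar $X$ satisfying Framework \ref{frame} with $\Psi(r)=r^\beta$, and a function $u\in\F$, such that $(\theta_p-\theta)I_\theta(u;X)$ has no limit as $\theta\uparrow\theta_p$.
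\end{enumerate}
\end{thm}
Part (a) places no restriction on the contraction ratios or on the relative positions of the cells. By (b), the hypotheses of \cite{Shi25} do not imply the existence of the limit, even together with self-similarity. We do not claim that (S) is necessary. Outside Corollary \ref{cor:carpet}, we do not identify $\Lambda_p$ with a multiple of a previously constructed energy.

Section \ref{sec:pre} contains the approximation and cutoff lemmas. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Theorems \ref{thm:limit} and \ref{thm:KS} in Section \ref{sec:limit}. Section \ref{sec:ss} treats self-similar sets.

\begin{notation}
We write $H(\delta)=\{x:\dist(x,H)<\delta\}$ and $u_B=\fint_Bu\,dm$. The relation $G\Subset U$ means that $\overline G$ is a compact subset of $U$. Equalities between functions hold $m$-a.e. Constants in $\lesssim$ and $\asymp$ depend only on $p$ and on the constants in the hypotheses. The Korevaar--Schoen density is
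\[
k_ru(y)=\int_X|u(x)-u(y)|^p\kappa_r(x,y)\,m(dx).
\]
\end{notation}

\section{Preliminary results}\label{sec:pre}
Balls are relatively compact and $X$ is connected \cite[Propositions 2.1 and A.2]{Shi25}. Each functional $\G{\,\cdot\,}(H)$ is convex and continuous, hence weakly lower semicontinuous on $\F$. By reflexivity, $\E$ is therefore lower semicontinuous on $\F$ with respect to $L^p$-convergence. The estimates of this section are variants of known ones; compare \cite[Section 3]{Shi25}.

A \emph{scale} is a $(20A)^{-1}$-Lipschitz function $\sigma\colon X\to(0,\infty)$ with positive infimum. Given a scale, choose a maximal family of disjoint balls $B(x_i,\sigma_i/4)$, where $\sigma_i=\sigma(x_i)$. The balls $B_i=B(x_i,\sigma_i)$ cover $X$. Since $\sigma\asymp\sigma_i$ on $8AB_i$, the balls $8AB_i$ have bounded overlap. Write $j\sim i$ if $2B_j$ meets $2B_i$. In that case $\sigma_j\asymp\sigma_i$ and $2B_j\subset8B_i$.

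\begin{lem}\label{lem:upper}
For every scale $\sigma$, Borel set $H$ and $u\in\F$,
\[
\int_Hk_{\sigma(y)}u(y)\,m(dy)\lesssim\G{u}\Bigl(\bigcup_{y\in H}B(y,5A\sigma(y))\Bigr).
\]
\end{lem}
\begin{proof}
The integral over $B_i$ is $\lesssim\Psi(\sigma_i)^{-1}\int_{3B_i}|u-u_{3B_i}|^p\,dm\lesssim\G{u}(3AB_i)$. If $y\in B_i$, then $3AB_i\subset B(y,5A\sigma(y))$. Sum over the balls meeting $H$.
\end{proof}

Suppose that $\sigma\le r_*$. Take cutoffs $0\le\phi_i\le1$ for the balls $B_i$ from (cap), and put
\[
\psi_i=1\wedge(\phi_1+\dots+\phi_i)-1\wedge(\phi_1+\dots+\phi_{i-1}).
\]
Then $0\le\psi_i\le\phi_i$ and $\sum_i\psi_i=1$. Deleting the terms with $j\not\sim i$ does not change $\psi_i$, so (F3) gives $\E(\psi_i)\lesssim m(B_i)/\Psi(\sigma_i)$. For $w\in L^p$ with bounded support, define the discrete convolution $Pw=\sum_iw_{B_i}\psi_i\in\F$. We have $\|Pw\|_p\lesssim\|w\|_p$, and on $B_i$,
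\[
Pw=w_{B_i}+\sum_{j\sim i}(w_{B_j}-w_{B_i})\psi_j.
\]
Hence, by (F1) and (F5),
\begin{equation}\label{e:conv}
\G{Pw}(B_i)+\frac1{\Psi(\sigma_i)}\int_{B_i}|Pw-w|^p\,dm\lesssim\frac1{\Psi(\sigma_i)}\int_{8B_i}|w-w_{8B_i}|^p\,dm.
\end{equation}
We write $P_r$ for this operator when $\sigma\equiv r/16$. The value $P_rw(y)$ depends only on $w|_{B(y,r)}$, and \eqref{e:conv} gives
\begin{equation}\label{e:convr}
\G{P_rw}(H)+\frac1{\Psi(r)}\int_H|P_rw-w|^p\,dm\lesssim\int_{H(r)}k_rw\,dm.
\end{equation}

The next lemma is a localized form of the Whitney blending of Eriksson-Bique \cite{EB26}. We include a proof because we need the estimate on the boundary layer.

\begin{lem}\label{lem:cut}
Let $G$ be bounded and open, let $0<\delta\le r_*$, and put $L=G(\delta)\cap(X\setminus G)(\delta)$. For each $w\in\F$ there is $\tilde w\in\F$ such that $\tilde w=w$ on $G$, $\tilde w=0$ off $G(2\delta/3)$, $\|\tilde w\|_p\lesssim\|w\|_{L^p(G(\delta))}$, and
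\begin{equation}\label{e:cut}
\G{\tilde w}(X\setminus G)\lesssim\G{w}(L)+\frac1{\Psi(\delta)}\int_L|w|^p\,dm.
\end{equation}
\end{lem}
\begin{proof}
Let $w_n$ be the discrete convolution of $w\one_{G(\delta/2)}$ at the scale
\[
(100A)^{-1}\min\{\delta,\dist(\cdot,G)+1/n\}.
\]
It has the required support and $L^p$-bound. We estimate $\G{w_n}(B_i)$ by \eqref{e:conv}.

If $8B_i$ misses $G(\delta/2)$, this energy is zero. If $8B_i\subset G(\delta/2)$, it is $\lesssim\G{w}(8AB_i)$ by (PI). Otherwise $x_i\notin G$ and $\sigma_i\asymp\delta$, and the energy is $\lesssim\Psi(\delta)^{-1}\int_{8B_i}|w|^p\,dm$. In the last two cases, $8AB_i\subset L$ whenever $B_i$ meets $X\setminus G$. Thus $(w_n)$ is bounded in $\F$ and satisfies \eqref{e:cut} uniformly in $n$.

The balls meeting $G$ have radii $\lesssim1/n$, so $w_n\to w$ in $L^p(G)$ by \eqref{e:conv} and (PI). Take for $\tilde w$ a weak subsequential limit.
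\end{proof}

\begin{lem}\label{lem:lower}
Let $U$ be open and $w\in L^p(U)$. Suppose that $\liminf_{r\downarrow0}\int_Gk_rw\,dm\le M<\infty$ for all open $G\Subset U$. Then $w\in\F(U)$ and $\G{w}(U)\lesssim M$.
\end{lem}
\begin{proof}
Fix $G\Subset U$ and a small $\delta$ with $G(3\delta)\Subset U$. By \eqref{e:convr}, along some sequence $r_n\downarrow0$ the functions $w_n=P_{r_n}(w\one_{G(3\delta)})$ converge to $w$ in $L^p(G(2\delta))$ and satisfy $\limsup_n\G{w_n}(G(2\delta))\lesssim M$. The functions $\tilde w_n$ of Lemma \ref{lem:cut} are then bounded in $\F$. A weak subsequential limit equals $w$ on $G$ and has energy $\lesssim M$ there. Now exhaust $U$.
\end{proof}

\begin{cor}\label{cor:basic}
\begin{enumerate}[\upshape(a)]
\item $\F(U)$ is a Banach space, and $\F(X)=\F$.
\item $\F$ is separable. If $X$ is compact, the embedding $\F\subset L^p$ is compact.
\item Let $u,v\in\F$ be bounded, and let $\phi$ be $1$-Lipschitz with $\phi(0)=0$. Then $uv\in\F$ and, for open $U$,
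\[
\G{\phi(u)}(U)\lesssim\G{u}(U),\qquad\G{uv}(U)\lesssim\|v\|_\infty^p\G{u}(U)+\|u\|^p_\infty\G{v}(U).
\]
\end{enumerate}
\end{cor}
\begin{proof}
(a) Let $(u_n)$ be Cauchy in $\F(U)$, with $L^p$-limit $u$. For $G\Subset U$ and small $r$, Fatou's lemma and Lemma \ref{lem:upper} give $\int_Gk_r(u-u_n)\,dm\lesssim\liminf_l\G{u_l-u_n}(U)$. Lemma \ref{lem:lower} now yields $u_n\to u$ in $\F(U)$. If $u\in\F(X)$, apply Lemma \ref{lem:cut} with $\delta=r_*$ on an increasing sequence of balls, and take a weak limit.

(b) By \eqref{e:convr} and Lemma \ref{lem:upper}, for $u\in\F\cap C_c(X)$ we have $\E(P_ru)\lesssim\E(u)$ and $\|u-P_ru\|_p^p\lesssim\Psi(r)\E(u)$. So $P_{1/n}u\to u$ weakly, and the countably many functions $\psi_i$ involved span a dense subspace. If $X$ is compact, the same estimates hold for all $u\in\F$, and $P_r$ has finite rank.

(c) The corresponding inequalities hold pointwise for $k_r$. Apply Lemmas \ref{lem:upper} and \ref{lem:lower}.
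\end{proof}

\section{BBM type estimates on extension domains}\label{sec:general}
In this section $\{\rho_\eps\}$ is admissible, and (D1) or (D2) holds.

\subsection{Upper bound of Theorem \ref{thm:general}}
By (M3), for each $\delta>0$ the pairs with $d(x,y)\ge\delta$ contribute $o(1)$ to $J_\eps(u;\Omega)$ as $\eps\downarrow0$. Also $\kappa_r\one_{\{d<\delta\}}\le\kappa_{r\wedge\delta}$. Hence (M1) and Lemma \ref{lem:upper} give, for $0<\delta\le1$,
\begin{equation}\label{e:interior}
\limsup_{\eps\downarrow0}J_\eps(u;H)\lesssim\G{u}(H(5A\delta)).
\end{equation}
This holds if $u\in\F$, and also if $u\in\F(\Omega)$ and $H(5A\delta)\Subset\Omega$. Thus compact subsets of $\Omega$ contribute $\lesssim\G{u}(\Omega)$, and the upper bound follows from the next proposition.

The device of folding a function so that it becomes uniformly small while keeping its energy is not new; see for instance \cite{Sas25}.

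\begin{prop}\label{prop:tight}
For every $u\in\F(\Omega)$,
\[
b(u):=\inf_{K\subset\Omega\text{ compact}}\ \limsup_{\eps\downarrow0}J_\eps(u;\Omega\setminus K)=0.
\]
\end{prop}
\begin{proof}
Assume (D2) first. Fix $o\in X$, and let $K_s=\{y\in\Omega:\delta_\Omega(y)\ge s,\ d(y,o)\le1/s\}$. Apply Lemma \ref{lem:upper} on compact subsets of $\Omega\setminus K_s$ with $\sigma=\min\{r,1,\delta_\Omega/(20A)\}$, raised to a small positive constant near $X\setminus\Omega$. Integrating against $\nu_\eps^+$ gives
\[
b(u)\lesssim\G{u}\bigl(\{x\in\Omega:\delta_\Omega(x)<2s\text{ or }d(x,o)>1/s-5A\}\bigr).
\]
The right side tends to $0$ with $s$.

Now assume (D1). The functional $b^{1/p}$ is a seminorm. By \eqref{e:interior}, $b(v)\lesssim\E(\bar v)$ for every extension $\bar v$ of $v$. The restriction map $\F\to\F(\Omega)$ is a bounded surjection of Banach spaces, so the open mapping theorem gives
\begin{equation}\label{e:open}
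b(v)\le C_\Omega\|v\|^p_{\F(\Omega)}.
\end{equation}
By (M3), $b(v)=0$ if $v$ vanishes outside a compact subset of $\Omega$. By (F4), it suffices to prove $b(u)=0$ for $u\in\F\cap C_c(X)$.

Put $f_n=n^{-1}\sin nu$ and $g_n=n^{-1}(1-\cos nu)$. Since $u$ is uniformly continuous, for fixed $n$ and sufficiently close $x,y$ we have
\[
|u(x)-u(y)|\le2|f_n(x)-f_n(y)|+2|g_n(x)-g_n(y)|.
\]
By (M3), $b(u)\lesssim b(f_n)+b(g_n)$, uniformly in $n$.

Let $\Sigma=\supp u\cap\partial\Omega$ and $\tau>0$. By (F3) and (F4), there is $\chi\in\F\cap C_c(X)$ with $0\le\chi\le1$, equal to $1$ near $\Sigma$ and supported in $\Sigma(\tau)$. On $\Omega$, the functions $(1-\chi)f_n$ and $(1-\chi)g_n$ vanish outside a compact subset of $\Omega$. So \eqref{e:open}, (F5) and Corollary \ref{cor:basic}(c) yield
\[
b(u)\lesssim b(\chi f_n)+b(\chi g_n)\lesssim C_\Omega\bigl(\G{u}(\Omega\cap\Sigma(\tau))+n^{-p}\|\chi\|_{\F}^p\bigr).
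\]
Let $n\to\infty$ and then $\tau\downarrow0$. The sets $\Omega\cap\Sigma(\tau)$ decrease to the empty set, so $b(u)=0$.
\end{proof}

\subsection{Lower bound of Theorem \ref{thm:general}}
Define $k_r^\vartheta$ like $k_r$, with the kernel $\kappa_r\one_{\{d\ge\vartheta r\}}$, and put $c=(1-\vartheta)/8$. Let $r$ be small and $z\in X$. By connectedness there is $z'$ with $d(z,z')=(1+\vartheta)r/2$. All distances between $B=B(z,2cr)$ and $B'=B(z',2cr)$ lie in $(\vartheta r,r)$. Hence
\[
\int_{B(z,cr)}k_{cr}u\,dm\lesssim\frac1{\Psi(r)}\int_B|u-u_{B'}|^p\,dm\lesssim\int_Bk_r^\vartheta u\,dm.
\]
Summing over a maximal $cr$-separated subset of $G\Subset\Omega$ gives $\int_Gk_{cr}u\,dm\lesssim\int_{G(r)}k^\vartheta_ru\,dm$.

For small $\delta$ we have $B(y,\delta)\subset D(y)$ for all $y\in G(\delta)$. So (M2) gives
\[
J_\eps(u;\Omega)\gtrsim\nu_\eps^-((0,\delta))\inf_{r<\delta}\int_Gk_{cr}u\,dm.
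\]
Let $\eps\downarrow0$ and then $\delta\downarrow0$, and apply Lemma \ref{lem:lower}. This completes the proof of Theorem \ref{thm:general}.\qed

\section{Existence of the limit}\label{sec:limit}
From now on $X$ is compact, $\diam X=1$ and $\Psi(r)=r^\beta$. Constants belong to $\F$, by (F3) and (F4).

\subsection{Almost minimizers}
Let $\varphi$ be a similarity of ratio $\lambda$ on $B(z,R)$. If $d(y,z)+r\le R$, then $\varphi$ maps $B(y,r)$ onto $B(\varphi(y),\lambda r)$, and so
\begin{equation}\label{e:cov}
k_{\lambda r}u(\varphi(y))=\lambda^{-\beta}k_r(u\circ\varphi)(y).
\end{equation}
By Lemmas \ref{lem:upper} and \ref{lem:lower}, composition with $\varphi$ identifies the Sobolev spaces of the two balls. It also identifies the elements of $\F$ with compact support in one ball with those in the other.

The given energy need not transform exactly under $\varphi$, so we introduce an auxiliary one that does. Fix a translation-invariant mean $\mathfrak M$ on $L^\infty(0,\infty)$; its values lie between the lower and upper limits at infinity. Define measures $\Gs{u}$ by
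\[
\int\xi\,d\Gs{u}=\mathfrak M\Bigl(t\mapsto\int\xi\,k_{e^{-t}}u\,dm\Bigr),\qquad\xi\in C(X).
\]
They satisfy (F1) and (F5). Lemmas \ref{lem:upper} and \ref{lem:lower} give $\Gs{u}\asymp\G{u}$ as measures. By \eqref{e:cov} and the invariance of $\mathfrak M$,
\[
\Gs{u}(\varphi(H))=c_\varphi\Gs{u\circ\varphi}(H).
\]
By homogeneity and strict convexity, for each $\eps>0$ there is $C_\eps$ such that
\[
|a-b|^p\le\eps(|a|^p+|b|^p)+C_\eps\bigl(|a|^p+|b|^p-2|\tfrac{a+b}2|^p\bigr)\qquad(a,b\in\mathbb{R}).
\]
Integrating, we obtain the inequality of measures
\begin{equation}\label{e:uc}
\Gs{u-v}\le\eps\bigl(\Gs{u}+\Gs{v}\bigr)+C_\eps\bigl(\Gs{u}+\Gs{v}-2\Gs{\tfrac{u+v}2}\bigr).
\end{equation}

For a ball $B$ of radius $s$ and $v\in\F(B)$, define the \emph{deficit}
\[
\Def(v;B)=\sup_w\bigl\{\Gs{v}(B)-\Gs{v+w}(B)-s^{-\beta}\|w\|_p^p\bigr\},
\]
where $w$ ranges over the elements of $\F$ with compact support in $B$. The deficit is $p$-homogeneous and lies in $[0,\Gs{v}(B)]$. It satisfies $\Def(u;\varphi(B))=c_\varphi\Def(u\circ\varphi;B)$.

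\begin{lem}\label{lem:deficit}
Let $u\in\F$. As $r\downarrow0$, we have $\sum_i\Def(u;B_i)\to0$, uniformly over finite families of disjoint balls $B_i$ of radius at most $r$.
\end{lem}
\begin{proof}
Choose $w_i$ achieving at least half of $\Def(u;B_i)$, and put $w=\sum_iw_i$. Then $\|w\|_p^p\le r^\beta\Gs{u}(X)$. By locality,
\[
\Gs{u+w}(X)\le\Gs{u}(X)-\tfrac12\sum_i\Def(u;B_i).
\]
The claim follows because $\Gs{\,\cdot\,}(X)$ is lower semicontinuous with respect to $L^p$-convergence.
\end{proof}

\begin{lem}\label{lem:compact}
Let $0<\eta\le r_*$, $a=\eta/(20A)$ and $z_n\to z$, and put $B_n=B(z_n,\eta)$. Suppose that $v_n\in\F(B_n)$, $\Gs{v_n}(B_n)\le1$ and $\Def(v_n;B_n)\to0$. Then there is $v\in\F$ such that $\Gs{v_n-v}(B(z,2a))\to0$ along a subsequence.
\end{lem}
\begin{proof}
After subtracting constants, (PI) shows that $(v_n)$ is bounded in $L^p(B(z,8a))$ for large $n$. Lemma \ref{lem:cut} gives a bounded sequence $(\bar v_n)$ in $\F$ with $\bar v_n=v_n$ on $B(z,6a)$. Passing to a subsequence, we may assume that $\bar v_n\to v$ weakly in $\F$ and strongly in $L^p$, and that the measures $\G{v-\bar v_n}$ converge weakly to a measure $\nu$. Choose $s\in(2a,3a)$ with $\nu(\{d(z,\cdot)=s\})=0$, and put $G=B(z,s)$.

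For $0<\delta<a$, let $w_n$ be obtained from $v-\bar v_n$ by Lemma \ref{lem:cut}. Then $w_n$ has compact support in $B_n$, $v_n+w_n=v$ on $G$, and $\|w_n\|_p\to0$. Moreover
\[
e_\delta:=\limsup_n\Gs{w_n}(X\setminus G)\lesssim\nu(\{|d(z,\cdot)-s|\le\delta\}).
\]
Use $w_n$ as a competitor in $\Def(v_n;B_n)$, and apply (F1) on $B_n\setminus G$. This gives
\[
\limsup_n\Gs{\bar v_n}(G)\le\Gs{v}(G)+(1+e_\delta^{1/p})^p-1.
\]
Since $e_\delta\to0$ as $\delta\downarrow0$, we get $\limsup_n\Gs{\bar v_n}(G)\le\Gs{v}(G)$. Weak lower semicontinuity gives $\liminf_n\Gs{\frac{\bar v_n+v}2}(G)\ge\Gs{v}(G)$. Now \eqref{e:uc} shows that $\Gs{\bar v_n-v}(G)\to0$.
\end{proof}

\subsection{Almost periodicity}
Fix a Lipschitz function $\chi\ge0$ supported in $[0,1]$ with $\int\chi=1$. For $t\ge0$, put
\begin{equation}\label{e:h}
h_tu(y)=\int_X\chi(-\log d(x,y)-t)\frac{|u(x)-u(y)|^p}{d(x,y)^\beta V(y,d(x,y))}\,m(dx).
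\end{equation}
If $m$ has annular decay, we also allow the choice $h_t=k_{e^{-t}}$. In both cases $h_tu\lesssim k_{2e^{-t}}u$. For $\xi\in C(X)$, let $f(t;u,\xi)=\int\xi\,h_tu\,dm$. This function has three properties.
\begin{enumerate}[(H1)]
\item With $N=(\supp\xi)(10Ae^{-t})$,
\[
|f(t;u,\xi)-f(t;v,\xi)|\lesssim\|\xi\|_\infty\,\G{u-v}(N)^{1/p}\bigl(\G{u}(N)+\G{v}(N)\bigr)^{1-1/p}.
\]
\item Let $\varphi$ be a similarity of ratio $\lambda\le1$ on $B(z,R)$, and let $\xi$ be supported in $\varphi(B(z,R-2e^{-t}))$. Then $f(t-\log\lambda;u,\xi)=c_\varphi f(t;u\circ\varphi,\xi\circ\varphi)$.
\item $f(\cdot;u,\xi)$ is uniformly continuous on $[0,\infty)$.
\end{enumerate}
Property (H1) follows from H\"older's inequality and Lemma \ref{lem:upper}, and (H2) is proved like \eqref{e:cov}. For \eqref{e:h}, property (H3) holds because $\chi$ is Lipschitz.

For $h_t=k_{e^{-t}}$, let $r\le r'\le(1+h)r$. Annular decay gives $|\kappa_r-\kappa_{r'}|\le\omega(h)\kappa_r+\kappa_{r'}\one_{\{d\ge r\}}$ with $\omega(0+)=0$. To treat the last term, let $y$ range over a ball $B$ of radius $r$ and use $|u(x)-u(y)|^p\lesssim|u(x)-u_{3B}|^p+|u(y)-u_{3B}|^p$. The annuli about both $x$ and $y$ have measure $\lesssim\omega(h)m(B)$. Fubini's theorem and (PI) therefore bound the contribution of $B$ by $C\omega(h)\G{u}(3AB)$. Summing over a cover proves (H3).

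\begin{thm}\label{thm:aap}
Assume \textup{(S)}. For all $u\in\F$ and $\xi\in C(X)$, the function $f(\cdot;u,\xi)$ is asymptotically almost periodic.
\end{thm}
The proof is modelled on the classical link between equicontinuity and almost periodicity for semigroups of operators \cite{dLG61}.
\begin{proof}
We use Fr\'echet's criterion \cite{Fre41}: a bounded continuous function on $[0,\infty)$ is asymptotically almost periodic if and only if its forward translates are relatively compact in the uniform norm. Such functions form a uniformly closed space, so we may assume that $\xi$ is Lipschitz with $|\xi|\le1$. By (H3), we need only consider translations $t_k\to\infty$.

The spaces $\F$ and $C(X)$ are separable. By (H1), (H3) and a diagonal argument, we pass to a subsequence such that
\begin{equation}\label{e:diag}
f(t_k+s;v,\zeta)\text{ converges locally uniformly in }s\in\mathbb{R},\quad\text{for all }v\in\F,\ \zeta\in C(X).
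\end{equation}
We shall prove that $f(t_k+\cdot\,;u,\xi)$ is uniformly Cauchy on $[0,\infty)$.

\smallskip\noindent\emph{Step 1: an estimate at unit scale.}
Fix $\eta\le r_*$, $a=\eta/(20A)$, $M\ge1$ and $\eps'>0$. We claim that there is $n$ such that
\begin{equation}\label{e:local}
|f(t_k+s;v,\zeta)-f(t_l+s;v,\zeta)|\le\eps'\,\Gs{v}(B(z,\eta))+n\Def(v;B(z,\eta))
\end{equation}
for all $k,l\ge n$, $|s|\le M$, $z\in X$ and $v\in\F(B(z,\eta))$, and all $M$-Lipschitz $\zeta$ supported in $B(z,a)$ with $|\zeta|\le1$.

Suppose not. For each $n$, take a counterexample $k_n,l_n,s_n,z_n,v_n,\zeta_n$. For large $n$, (H1) shows that $\Gs{v_n}(B(z_n,\eta))\ne0$, so we normalize this energy to $1$. The left side of \eqref{e:local} is then bounded, and hence $\Def(v_n;B(z_n,\eta))\to0$.

Along a subsequence, $z_n\to z$, the functions $\zeta_n$ converge uniformly to some $\zeta$, and Lemma \ref{lem:compact} provides a limit $v$. By (H1), replacing $(v_n,\zeta_n)$ by $(v,\zeta)$ changes the left side by $o(1)$. By \eqref{e:diag}, the left side therefore tends to $0$. But it exceeds $\eps'$, a contradiction.

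\smallskip\noindent\emph{Step 2: decomposition at scale $r=e^{-t}$.}
Let $\eps>0$. By (S), fix $\eta\le r_*$ such that $\G{u}(X\setminus X_{r,\eta})<\eps$ for all small $r$. Let $t$ be large, so that in particular $r\le\eta$. Let $\{x_i\}$ be a maximal $(ar/4)$-separated subset of $X_{r,\eta}$, and choose similarities
\[
\varphi_i\colon B(z_i,R_i)\to B(x_i,r),\qquad\eta\le R_i\le1.
\]
Their ratios $\lambda_i$ lie in $[r,r/\eta]$. The balls $B_i=\varphi_i(B(z_i,\eta))$ are contained in $B(x_i,r)$. By (VD), they split into at most $N_\eta$ families of disjoint balls, with $N_\eta$ independent of $t$.

Put
\[
b_i=1\wedge\Bigl(3-\frac{4d(\cdot,x_i)}{ar}\Bigr)^+,\qquad\xi_i=\frac{\xi\,b_i}{1\vee\sum_jb_j},\qquad\xi_0=\xi-\sum_i\xi_i.
\]
The support of $\xi_0$ is at distance at least $ar/4$ from $X_{r,\eta}$. Thus (H1) with $v=0$ gives
\begin{equation}\label{e:bad}
|f(t+t_k;u,\xi_0)|\lesssim\eps
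\end{equation}
as soon as $10Ae^{-t_k}<a/4$.

The functions $\zeta_i=\xi_i\circ\varphi_i$, extended by zero, are supported in $B(z_i,a)$. Their Lipschitz constants, and the numbers $s_i=\log(\lambda_i/r)\ge0$, are bounded by some $M$ depending on $\eta$ and $\xi$ but not on $t$. By (H2), for large $k$,
\[
f(t+t_k;u,\xi_i)=c_{\varphi_i}f(t_k+s_i;u\circ\varphi_i,\zeta_i).
\]
Apply \eqref{e:local} with $\eps'=\eps/N_\eta$, multiply by $c_{\varphi_i}$, and sum over $i$. Together with \eqref{e:bad}, this gives
\[
|f(t+t_k;u,\xi)-f(t+t_l;u,\xi)|\le C\eps+\eps\,\Gs{u}(X)+n\sum_i\Def(u;B_i)
\]
for all $k,l\ge k_0$. Neither $n$ nor $k_0$ depends on $t$.

By Lemma \ref{lem:deficit}, the last term is less than $\eps$ for all $t$ beyond some $T$. On $[0,T]$, the sequence converges uniformly by \eqref{e:diag}. So it is uniformly Cauchy on $[0,\infty)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:limit} and \ref{thm:KS}}
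Theorem \ref{thm:KS} is the case $h_t=k_{e^{-t}}$, $\xi=1$ of Theorem \ref{thm:aap}.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take $h_t$ as in \eqref{e:h}. An asymptotically almost periodic function has a uniform mean value. Thus the limit
\begin{equation}\label{e:mean}
\int\xi\,d\La{u}:=\lim_{T\to\infty}\frac1T\int_t^{t+T}f(s;u,\xi)\,ds
\end{equation}
exists uniformly in $t\ge0$, and does not depend on $t$. It is positive and linear in $\xi$, so it defines a measure $\La{u}$. These measures satisfy (F1) and (F5), and (H2) gives (c).

Let $q_\eps$ be as in \eqref{e:slow}, extended by zero to $\mathbb{R}$. Since it is integrable, $\sup q_\eps\le\Var(q_\eps)\to0$. The sums over $n\ge0$ of the suprema of $q_\eps$ on $[n,n+1]$, and of the infima, both tend to $1$. Decomposing into the annuli $e^{-n-1}\le d\le e^{-n}$ shows that $\{\rho_\eps\}$ is admissible for small $\eps$, with $\vartheta=1/e$.

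Write $f=f(\cdot;u,\xi)$. Replacing $f(t)$ by its average over $[t,t+T]$ changes $\int q_\eps f\,dt$ by $O(T\Var(q_\eps)\|f\|_\infty)$. Hence \eqref{e:mean} gives $\int q_\eps f\,dt\to\int\xi\,d\La{u}$.

By Fubini's theorem, $\int q_\eps f\,dt$ is the double integral in \eqref{e:weak} below, with $q_\eps$ replaced by $q_\eps*\chi$. On $[n,n+1]$, these two weights differ by at most the oscillation of $q_\eps$ on $[n-1,n+1]$. With weight $1$, the corresponding annulus contributes $\lesssim\|\xi\|_\infty\E(u)$, by Lemma \ref{lem:upper}. The total error is thus $\lesssim\Var(q_\eps)\|\xi\|_\infty\E(u)$, and
\begin{equation}\label{e:weak}
\lim_{\eps\downarrow0}\int_X\int_X\xi(y)\,|u(x)-u(y)|^pj_\eps(x,y)\,m(dx)\,m(dy)=\int\xi\,d\La{u}.
\end{equation}

Now let $u\in\F(\Omega)$ and $\xi\in C_c(\Omega)$. By (M3) and locality, \eqref{e:weak} remains valid with the inner integral taken over $D(y)$. Let $\xi$ increase to $\one_\Omega$, being equal to $1$ on larger and larger compact sets. Proposition \ref{prop:tight} then gives (b).

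Finally, (b) and Theorem \ref{thm:general}, in case (D2), give $\La{u}(U)\asymp\G{u}(U)$ for all open $U$. By outer regularity the measures are comparable. This yields (F2), (F4), (PI) and (cap) for $\Lambda_p$, and (F3) follows from (b).
\end{proof}

\section{Self-similar sets}\label{sec:ss}
We first note that energy measures have no atoms. Let $u\in\F$ be continuous and $x\in X$. Subtract from $u$ the truncation of $u-u(x)$ to $[-1/n,1/n]$. The resulting functions are constant near $x$, have bounded energy, and converge uniformly to $u$. Lower semicontinuity gives $\G{u}(\{x\})=0$, and (F4) extends this to all $u\in\F$. This proves the last sentence of Theorem \ref{thm:ss}(a).

\subsection{Sets with negligible boundary}
Assume the hypotheses of Theorem \ref{thm:ss}(a), and put $r_0=\min_ir_i$. For $0<r<1$, let $\W_r$ be the set of minimal words $w$ with $r_w\le r$. Thus $r_0r<r_w\le r$ for $w\in\W_r$. The cells $X_w$, $w\in\W_r$, cover $X$ and overlap in $m$-null sets. A ball of radius comparable to $r$ meets boundedly many of them. Let $\pi_ru$ be the function that equals $u_{X_w}$ on each such cell.

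Non-empty relatively open subsets of a cell have positive measure. Therefore $X_{w'}\subset\overline{X\setminus X_w}$ for distinct $w,w'\in\W_r$. The function $\gamma$ is $1$-Lipschitz. It is not identically zero, since otherwise $\E\equiv0$, contradicting (PI) and (F4). Hence there is $c_0\in(0,1/4]$ such that each cell of $\W_r$ contains a ball of radius $4c_0r$ meeting no other cell of $\W_r$.

The first lemma controls jumps between cells by the oscillation inside cells.

\begin{lem}\label{lem:jump}
For each $\eps>0$ there is $C_\eps$ such that, for all small $\delta$, all Borel sets $Z$ and all $u\in\F$,
\[
\int_Zk_\delta u\,dm\le\eps\,\E(u)+C_\eps\delta^{-\beta}\int_{Z(5A\delta)}|u-\pi_\delta u|^p\,dm.
\]
\end{lem}
\begin{proof}
Let $B$ be a ball of radius $\delta$, let $g=\pi_\delta u$, and let $\omega$ be the oscillation of the values of $g$ over the cells meeting $2B$. We claim that, for every integer $M\ge1$,
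\begin{equation}\label{e:jump}
\delta^{-\beta}\omega^pm(B)\lesssim M^{1-p}\G{u}(5AB)+C_M\delta^{-\beta}\int_{5AB}|u-g|^p\,dm.
\end{equation}
This suffices. Indeed, $\int_Bk_\delta u\,dm\lesssim\delta^{-\beta}(\omega^pm(B)+\int_{2B}|u-g|^p\,dm)$, and we may sum over a maximal $\delta$-separated subset of $Z$ and take $M$ large.

Assume that $\omega>0$. The boundedly many values of $g$ on cells meeting $4AB$ leave a gap of length $\gtrsim\omega$, with cells meeting $2B$ on both sides of it. Let $S$ be the union of the cells that meet $4AB$ and have values above the gap. For $1\le j\le M$, put
\[
s_j=4^{-j}c_0\delta,\qquad T_j=\{s_j<\dist(\cdot,S)<2s_j\},\qquad\phi_j=P_{s_j/8}\one_{S(3s_j/2)}.
\]
Then $\phi_j=1$ where $\dist(\cdot,S)<5s_j/4$, and $\phi_j=0$ where $\dist(\cdot,S)>7s_j/4$. So the measures $\G{\phi_j}$ are carried by the disjoint sets $T_j$, and \eqref{e:convr} gives
\[
\G{\phi_j}(3AB)\lesssim s_j^{-\beta}m(T_j\cap4AB).
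\]
The average $\phi=M^{-1}\sum_j\phi_j$ equals $1$ on a cell contained in $3B$. It vanishes on a ball of radius $c_0\delta$ in $3B$, lying in a cell below the gap. By (F1), its energy measure is $M^{-p}\sum_j\G{\phi_j}$. Thus (PI) on $3B$ gives
\[
\delta^{-\beta}m(B)\lesssim M^{-p}\sum_js_j^{-\beta}m(T_j\cap4AB).
\]
For a.e.\ $y\in T_j\cap4AB$, the value $g(y)$ is below the gap, while $m(S\cap B(y,3s_j))\gtrsim s_j^Q$. So $k_{3s_j}g(y)\gtrsim\omega^ps_j^{-\beta}$, and
\[
\delta^{-\beta}\omega^pm(B)\lesssim M^{-p}\sum_j\int_{4AB}k_{3s_j}g\,dm.
\]
Write $g=u+(g-u)$. By Lemma \ref{lem:upper}, the $j$th integral is $\lesssim\G{u}(5AB)+s_j^{-\beta}\int_{5AB}|u-g|^p\,dm$. This proves \eqref{e:jump}.
\end{proof}

\begin{lem}\label{lem:cacc}
Given $u\in\F$ and $\eps>0$, there are $C_1,\delta_0>0$ such that, for all Borel sets $Z$ and all $\delta<\delta_0$,
\[
\G{u}(Z)\le\eps+C_1\delta^{-\beta}\int_{Z(C_1\delta)}|u-\pi_\delta u|^p\,dm.
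\]
\end{lem}
\begin{proof}
We use De Giorgi's slicing argument. Let $M$ be a large integer. For $G=Z(20Aj\delta)$, $1\le j\le M$, let $L$ be the layer of Lemma \ref{lem:cut}. The $M$ sets $L(6A\delta)$ are disjoint, so we can choose $j$ with $\G{u}(L(6A\delta))\le\E(u)/M$.

Apply Lemma \ref{lem:cut} to $v=P_\delta u-u$. By \eqref{e:convr} and Lemma \ref{lem:upper}, we get $\|\tilde v\|_p^p\lesssim\delta^\beta\E(u)$ and $\G{\tilde v}(X\setminus G)\lesssim\E(u)/M$. The function $u+\tilde v$ equals $P_\delta u$ on $G$, and equals $u$ off $G(2\delta/3)$. Therefore
\[
\E(u+\tilde v)\le\G{P_\delta u}(G)+\G{u}(X\setminus G)+C\E(u)/M.
\]
By lower semicontinuity, the left side is at least $\E(u)-\eps/3$ when $\delta$ is small, independently of $Z$. Fix $M$ with $C\E(u)/M\le\eps/3$. Then
\[
\G{u}(Z)\le\frac{2\eps}3+\G{P_\delta u}(G)\le\frac{2\eps}3+C\int_{Z((20AM+1)\delta)}k_\delta u\,dm.
\]
Now apply Lemma \ref{lem:jump}.
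\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}\textup{(a)}]
Put $Z_{r,\eta}=\bigcup_{w\in\W_r}F_w(\{\gamma<\eta\})$. If $\gamma(z)\ge\eta$, then $F_w$ is a similarity from $B(z,\eta)$ onto $B(F_w(z),\eta r_w)$. Hence $X\setminus Z_{r,\eta}\subset X_{\eta r_0r,\,\eta r_0}$ for $\eta\le1$. It suffices to show that, given $u\in\F$ and $\eps>0$, there is $\eta$ with $\G{u}(Z_{r,\eta})\le2\eps$ for all small $r$.

Take $C_1$ from Lemma \ref{lem:cacc}, and put $C_2=1+C_1/r_0$. For $0<\tau<r_0$, define
\[
g_\tau(v)=\int_{\{\gamma<C_2\tau\}}k_{2\tau/r_0}v\,dm.
\]
By Lemma \ref{lem:upper}, $g_\tau(v)\lesssim\G{v}(\{\gamma<C_3\tau\})$ for some $C_3$. So $g_\tau(v)\lesssim\E(v)$, and $g_\tau(v)\to0$ as $\tau\downarrow0$ because $\G{v}(\partial X)=0$.

The set $\mathcal K=\{v\in\F:\E(v)\le1,\ \int v\,dm=0\}$ is compact in $L^p$, and each $g_\tau$ is continuous on it. By dominated convergence, $g_{1/n}\to0$ weakly in $C(\mathcal K)$. Given $\eps'>0$, Mazur's lemma therefore provides finitely many $\tau_j$, and weights $a_j\ge0$ with sum $1$, such that
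\begin{equation}\label{e:mazur}
\sum_ja_jg_{\tau_j}(v)\le\eps'\E(v)\qquad\text{for all }v\in\F.
\end{equation}
Put $\eta=\min_j\tau_j$.

Fix $j$, and let $\delta=\tau_jr$. Suppose that $w\in\W_r$ and $F_w(y)\in Z_{r,\eta}(C_1\delta)$. Then $F_w(y)$ is within $C_1\delta$ either of $F_w(\{\gamma<\eta\})$ or of $X\setminus X_w$. In both cases $\gamma(y)<C_2\tau_j$. The cells of $\W_\delta$ inside $X_w$ are the images of cells of diameter comparable to $\tau_j$ and at most $\tau_j/r_0$. Jensen's inequality thus gives
\[
\delta^{-\beta}\int_{X_w\cap Z_{r,\eta}(C_1\delta)}|u-\pi_\delta u|^p\,dm\lesssim r_w^{Q-\beta}g_{\tau_j}(u\circ F_w).
\]
Moreover, $k_s(u\circ F_w)\lesssim r_w^\beta(k_{sr_w}u)\circ F_w$. By Lemmas \ref{lem:upper} and \ref{lem:lower}, it follows that $u\circ F_w\in\F$ and
\[
\sum_{w\in\W_r}r_w^{Q-\beta}\E(u\circ F_w)\lesssim\sum_{w\in\W_r}\liminf_{s\downarrow0}\int_{X_w}k_su\,dm\lesssim\E(u).
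\]
For small $r$, apply Lemma \ref{lem:cacc} with each $\delta=\tau_jr$ and average with the weights $a_j$. By \eqref{e:mazur},
\[
\G{u}(Z_{r,\eta})\le\eps+CC_1\eps'\E(u).
\]
Since $C_1$ was fixed before $\eps'$, we may choose $\eps'$ to make this at most $2\eps$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:carpet}}
Theorem \ref{thm:limit} applies by Remark \ref{rmk:grid}. We must show that $\Lambda_p$ is a multiple of $\Gamma_p$. In both cases put $\varrho=3^{\beta-Q}$.

Let $X$ be the carpet, and let $U$ be $X$ with its outer square removed. The set $U$ is a uniform domain \cite{Lie22}, and hence so is each $F_w(U)$. Energy measures vanish on the boundary of a uniform domain with non-empty exterior \cite[Proposition 5.14(f)]{Shi25}. Thus $\Gamma_p$ and $\Lambda_p$ vanish on the square boundaries of all cells. The map $F_w$ is a similarity near each point of $U$, so Theorem \ref{thm:limit}(c) gives
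\begin{equation}\label{e:cell}
\La{u}(X_w)=\varrho^{|w|}\La{u\circ F_w}(X).
\end{equation}
The same identity holds for the self-similar measures $\Gamma_p$.

Yang's theorem \cite{Yan26} states that a form $(\mathcal E,\mathcal F)$ on the carpet is a positive multiple of the form of \cite{MS25} if it has the following properties:
\begin{itemize}
\item $\mathcal E^{1/p}$ is a seminorm vanishing exactly on the constants, and $(\mathcal E+\|\cdot\|_p^p)^{1/p}$ makes $\mathcal F$ a uniformly convex Banach space;
\item $\mathcal F\cap C(X)$ is dense in $\mathcal F$ and in $C(X)$;
\item $\mathcal E$ is invariant under the symmetries of the square, and does not increase under $u\mapsto0\vee u\wedge1$;
\item $u\circ F_i\in\mathcal F$ and $\mathcal E(u)=\varrho'\sum_i\mathcal E(u\circ F_i)$ for some $\varrho'>0$ and all $u\in\mathcal F$, and a continuous $u$ lies in $\mathcal F$ whenever all $u\circ F_i$ do.
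\end{itemize}
Consider $(\La{\,\cdot\,}(X),\F)$. The conditions on the domain hold by \cite{MS25}. Symmetry, contractivity and Clarkson's inequalities pass to the limit in Theorem \ref{thm:limit}(b), and \eqref{e:cell} gives self-similarity. Hence $\La{u}(X)=c\,\E(u)$ for some $c>0$. By \eqref{e:cell}, the measures $\La{u}$ and $c\,\G{u}$ agree on all cells, so they are equal.

On the Vicsek set, $\G{u}$ is, up to normalization, $|\partial u|^p$ times length measure on the skeleton \cite{BC23}. Cells meet in finite sets and there are no atoms, so \eqref{e:cell} holds again. Let $g$ be affine and non-constant along one diagonal and constant on each branch attached to it. Put $c=\La{g}(X)/\E(g)$.

Consider the functions $u$ such that, for all sufficiently long words $w$, the function $u\circ F_w$ has the form $a_1g+a_2$ up to a symmetry. They are dense in $\F$, because their derivatives include the step functions that vanish near the branch points of a finite part of the skeleton. For these functions, \eqref{e:cell} gives $\La{u}=c\,\G{u}$. The general case follows by density.\qed

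\subsection{A self-similar set without a limit}
We prove Theorem \ref{thm:ss}(b). The idea is to take a set whose cells are glued along segments carrying energy, and to modify the distances across those segments.

\smallskip\noindent\emph{The set.}
Let $\mathcal V\subset[-1,1]^2$ be the Vicsek set, and put $X=\{x\in\mathcal V:x_2\ge x_1\}$. Let $T$ be the open triangle with vertices $(-1,-1)$, $(1,1)$, $(-1,1)$, and let $\Delta$ be its hypotenuse. Let $F_1,F_2,F_3$ be the three contractions of $\mathcal V$ along $\Delta$, in order.

Let $Y$ be the upper left cell of $\mathcal V$, and let $I$ be its diagonal from $(-\frac13,\frac13)$ to $(-1,1)$. Let $F_4,F_5$ be plane similitudes of ratio $1/3$ that agree on $\Delta$, map $\Delta$ onto $I$, and map $X$ onto the two halves of $Y$. Then $X=\bigcup_{i=1}^5F_i(X)$, and the triangles $F_i(T)\subset T$ are disjoint.

Let $m$ be Hausdorff measure of dimension $Q=\log5/\log3$, and put $\beta_0=Q+p-1$. Restrict the Sobolev functions and energy measures of $\mathcal V$ to $X$. Even reflection across $\Delta$ shows that Framework \ref{frame} holds on $X$ for the Euclidean metric, with $\Psi(r)=r^{\beta_0}$.

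\smallskip\noindent\emph{The metric.}
Let $b\colon\mathbb{R}\to[0,1]$ be $1$-Lipschitz and, for large $k$, equal on $[k!+1,(k+1)!]$ to $0$ if $k$ is even and to $1$ if $k$ is odd. Put $\delta_w=\dist(\cdot,\mathbb{R}^2\setminus F_w(T))$. For $\ell=|x-y|>0$ and a possibly empty word $w$, define
\[
g_w(x,y)=b\Bigl(\log_3\frac{3^{-|w|}}\ell\Bigr)\min\Bigl\{1,\frac{\delta_{w4}(x)}{c\ell},\frac{\delta_{w5}(y)}{c\ell}\Bigr\},\qquad g(x,y)=\sup_w\bigl(g_w(x,y)\vee g_w(y,x)\bigr).
\]
Here $c>0$ is a small absolute constant, fixed below. We have $g_{iw}(F_ix,F_iy)=g_w(x,y)$, while $g_w(F_ix,F_iy)=0$ unless $w$ begins with $i$. So $g(F_ix,F_iy)=g(x,y)$. Also,
\[
|g(x,y)-g(z,y)|\lesssim\frac{|x-z|}{|z-y|}\qquad\text{if }|x-z|\le\tfrac12|z-y|.
\]

For $K\ge1$, put $\hat d=\ell e^{-Kg}$, and let $d=\hat d^{\,\alpha}$ with $\alpha\in(0,1)$ small. We check the triangle inequality. By symmetry, assume that $\ell_1=|x-z|\le\ell_2=|z-y|$. Then $\log\hat d(x,y)\le\log\hat d(z,y)+C_K\ell_1/\ell_2$. If $2\alpha C_K\le e^{-K}$, it follows that
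\[
d(x,y)\le d(z,y)+2\alpha C_K\,\ell_2^\alpha\,\frac{\ell_1}{\ell_2}\le d(z,y)+e^{-K}\ell_1^\alpha\le d(z,y)+d(x,z).
\]
Thus $d$ is a metric comparable to $\ell^\alpha$, and each $F_i$ multiplies it by $3^{-\alpha}$. Up to normalizing the diameter, $(X,d,m)$ is self-similar and satisfies Framework \ref{frame} with $\beta=\beta_0/\alpha$.

\smallskip\noindent\emph{The function.}
Let $u\in\F$ vanish off $Y$, grow with slope $1$ along $I$, and be constant on each branch attached to $I$. For $n\ge-1$, put
\[
a_n=\iint_{3^{-n-1}<\ell\le3^{-n}}\frac{|u(x)-u(y)|^p}{d(x,y)^\beta V(y,d(x,y))}\,m(dx)\,m(dy),
\]
where $V$ refers to the metric $d$. By Lemma \ref{lem:upper}, the sequence $(a_n)$ is bounded. In the following estimates, the implicit constants do not depend on $K$ or $\alpha$.

By induction, every set $F_w(Y)$ misses $\Delta$. For $w\neq\emptyset$, the connected set $F_w(Y)$ therefore either lies in $X_1\cup X_2\cup X_3$, or lies in $Y$ and misses $I$. In both cases $u$ is constant on it. Consequently, only $g_\emptyset$ matters for pairs with $u(x)\ne u(y)$.

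If $b=0$ on $[n,n+1]$, the pairs contributing to $a_n$ have $g=0$. Since $\hat d\le\ell$ everywhere, they satisfy $V(y,d(x,y))\gtrsim\ell^Q$. The Euclidean form of Lemma \ref{lem:upper} gives $a_n\lesssim1$.

Next let $Y'$ be the central subcell of $Y$, which is a compact subset of $T$. For $v\in\{1,2,3\}^n$, consider the pairs $(x,y)\in F_{4v1}(Y')\times F_{5v3}(Y')$. For these pairs, each of $\ell$, $\delta_4(x)$, $\delta_5(y)$ and $|u(x)-u(y)|$ is comparable to $3^{-n}$. Hence there are absolute constants $c$ and $n_0$ such that $g=1$ on these pairs whenever $b=1$ on $[n-n_0,n+n_0+1]$.

In that case $d^{-\beta}=e^{K\beta_0}\ell^{-\beta_0}$. Since $\hat d\ge e^{-K}\ell$ everywhere, we also have $V(y,d(x,y))\lesssim\ell^Q$. There are $3^n$ disjoint product sets, each of measure $\asymp3^{-2nQ}$. Therefore
\[
\sum_{|j-n|\le n_0}a_j\gtrsim e^{K\beta_0}\,3^n\,3^{-2nQ}\,3^{-np}\,3^{n(\beta_0+Q)}=e^{K\beta_0}.
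\]

Finally, with $s=p(\theta_p-\theta)$ and $K,\alpha$ fixed,
\[
sI_\theta(u;X)=(1+o(1))\,s\sum_n3^{-\alpha sn}a_n\qquad\text{as }s\downarrow0.
\]
The weights $s3^{-\alpha sn}$ have total mass tending to $1/(\alpha\log3)$. For $s=1/(k!\sqrt k)$, all but $o(1)$ of this mass lies on $2k!\le n\le(k+1)!/2$. Taking $k$ even, and then $k$ odd, gives
\[
\liminf_{s\downarrow0}sI_\theta(u;X)\lesssim\frac1\alpha,\qquad\limsup_{s\downarrow0}sI_\theta(u;X)\gtrsim\frac{e^{K\beta_0}}\alpha.
\]
For large $K$, the two limits are different.\qed

\begin{thebibliography}{BMR20}\small
\bibitem[AB22]{AB22} P. Alonso Ruiz and F. Baudoin, Oscillations of BV measures on nested fractals, arXiv:2201.12274.
\bibitem[BMR20]{BMR20} K. Bal, K. Mohanta and P. Roy, Bourgain--Brezis--Mironescu domains, \emph{Nonlinear Anal.} 199 (2020).
\bibitem[BC23]{BC23} F. Baudoin and L. Chen, Sobolev spaces and Poincar\'e inequalities on the Vicsek fractal, \emph{Ann. Fenn. Math.} 48 (2023).
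\bibitem[BPY26]{BPY26} F. Baudoin, A. Pinamonti and M. Yang, Macroscopic Poincar\'e inequalities and weak-type characterizations of $p$-energy forms, arXiv:2610.29789.
\bibitem[BBM01]{BBM01} J. Bourgain, H. Brezis and P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal control and partial differential equations}, IOS, Amsterdam, 2001.
\bibitem[dLG61]{dLG61} K. de Leeuw and I. Glicksberg, Applications of almost periodic compactifications, \emph{Acta Math.} 105 (1961).
\bibitem[DS19]{DS19} S. Di Marino and M. Squassina, New characterizations of Sobolev metric spaces, \emph{J. Funct. Anal.} 276 (2019).
\bibitem[DD22]{DD22} I. Drelichman and R. G. Dur\'an, The Bourgain--Br\'ezis--Mironescu formula in arbitrary bounded domains, \emph{Proc. Amer. Math. Soc.} 150 (2022).
\bibitem[EB26]{EB26} S. Eriksson-Bique, On the resistance conjecture, arXiv:2602.05477.
\bibitem[Fr\'e41]{Fre41} M. Fr\'echet, Les fonctions asymptotiquement presque-p\'eriodiques, \emph{Revue Sci.} 79 (1941).
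\bibitem[GYZ23]{GYZ} J. Gao, Z. Yu and J. Zhang, Heat kernel-based $p$-energy norms on metric measure spaces, preprint, 2023.
\bibitem[G\'or22]{Gor22} W. G\'orny, Bourgain--Brezis--Mironescu approach in metric spaces with Euclidean tangents, \emph{J. Geom. Anal.} 32 (2022).
\bibitem[GY19]{GY19} A. Grigor'yan and M. Yang, Local and non-local Dirichlet forms on the Sierpi\'nski carpet, \emph{Trans. Amer. Math. Soc.} 372 (2019).
\bibitem[HP21]{HP21} B.-X. Han and A. Pinamonti, On the asymptotic behaviour of the fractional Sobolev seminorms in metric measure spaces: Bourgain--Brezis--Mironescu's theorem revisited, arXiv:2110.05980.
\bibitem[KS24]{KS24} N. Kajino and R. Shimizu, Korevaar--Schoen $p$-energy forms and associated $p$-energy measures on fractals, in \emph{Facets of Contemporary Analysis, Geometry and Non-Euclidean Statistics}, 113--182.
\bibitem[KuS05]{KuS05} T. Kumagai and K.-T. Sturm, Construction of diffusion processes on fractals, $d$-sets, and general metric measure spaces, \emph{J. Math. Kyoto Univ.} 45 (2005).
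\bibitem[LPZ24]{LPZ24} P. Lahti, A. Pinamonti and X. Zhou, A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces, \emph{Nonlinear Anal.} 241 (2024).
\bibitem[Lie22]{Lie22} J. Lierl, The Dirichlet heat kernel in inner uniform domains in fractal-type spaces, \emph{Potential Anal.} 57 (2022).
\bibitem[Mur26]{Mur26} M. Murugan, Poincar\'e inequalities on generalized Sierpi\'nski carpets, arXiv:2612.16067.
\bibitem[MS25]{MS25} M. Murugan and R. Shimizu, First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet, \emph{Comm. Pure Appl. Math.} 78 (2025).
\bibitem[Ole23]{Ole23} R. D. Oleinik, Asymptotic relations of the Bourgain--Brezis--Mironescu type for mappings between singular spaces, arXiv:2308.13361.
\bibitem[Sas25]{Sas25} K. Sasaya, Construction of $p$-energy measures associated with strongly local $p$-energy forms, preprint, 2025.
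\bibitem[Shi25]{Shi25} R. Shimizu, Characterizations of Sobolev functions via Besov-type energy functionals in fractals, \emph{Potential Anal.}; arXiv:2410.15317. Numbering refers to the version of May 2025.
\bibitem[Yan26]{Yan26} M. Yang, On the uniqueness of $p$-energy on the Sierpi\'nski carpet, arXiv:2610.26720.
\end{thebibliography}
\end{document}
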